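\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\ISL}{\mathrm{ISL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\ISO}{\mathrm{ISO}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}

\begin{document}

\title{Hamiltonian analysis of gauge gravity with an unconstrained Higgs field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give the Hamiltonian analysis of every polynomial gauge gravity action that contains an Einstein-Cartan term, for the groups $\ISO(3,1)$, $\SO(4,1)$, $\SO(3,2)$ and the self-dual group $\ISL(2,\C)$. The norm of the vector Higgs field is left free. On regular data the real theories have two, three, four or five degrees of freedom, and two only if they reduce to general relativity. The self-dual theories have two or four. Explicit conditions on the couplings decide which case occurs.
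\end{abstract}

\section{Introduction}

Ashtekar's variables \cite{Ashtekar} place general relativity on the phase space of a gauge theory. One can try to go further by absorbing the frame field into the connection of a larger group. Actions of this kind were written down by MacDowell and Mansouri \cite{MM}, Stelle and West \cite{SW} and Pagels \cite{Pagels} for the de Sitter groups, and by Grignani and Nardelli \cite{GN} for the Poincar\'e group. In their covariant form they contain a vector Higgs field of fixed norm. Kerr \cite{Kerr} analysed a self-dual version and recovered the constraints of self-dual gravity, so that nothing new is gained at the canonical level.

The situation changes when the norm is varied freely, as in the models of Chamseddine \cite{Chamseddine} and Wilczek \cite{Wilczek}. The general polynomial de Sitter action was studied by Westman and Z\l o\'snik \cite{WZ}, and was rewritten in \cite{MRWZ} as first order gravity with six coupling functions of one scalar. When the connection can be eliminated algebraically, the result is a scalar-tensor theory \cite{WZ,TY,CM}. For the other cases only partial results are available. Mignemi \cite{Mignemi} obtained six degrees of freedom for Chamseddine's action under an unverified assumption on the rank of a matrix. Addazi, Capozziello, Marcian\`o and Meluccio \cite{ACMM} reported three for Wilczek's action with a Higgs potential. The closest work is that of Alexandrov, Speziale and Z\l o\'snik \cite{ASZ}, who treated a three-parameter family of couplings without a Nieh-Yan term. They found five degrees of freedom in general, three when the parameters obey one relation, and two in the self-dual case.

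Here the problem is solved for arbitrary couplings and all four gauge groups. The result is table \ref{table}. It contains the canonical structure of \cite{Kerr} and the generic counts of \cite{ASZ} as special cases, and it gives two degrees of freedom for Wilczek's action. It also contains two classes with four degrees of freedom, one real and one self-dual, which to my knowledge have not been found before. The rank conditions needed in Dirac's algorithm are proved to hold on a non-empty open set of data for every choice of couplings that requires them. As in the work of Ba\~nados, Garay and Henneaux on Chern-Simons theory \cite{BGH}, the count rests on the rank of the matrix of primary constraints. We obtain this matrix by projecting the field equations, a method used for the Holst action in \cite{BMVV}.

\section{Conventions, notation and identities}

Calligraphic indices $\mathcal{A},\mathcal{B}\ldots = 0\ldots 4$ belong to the five-dimensional vector representation of the gauge group. Indices $A,B\ldots = 0\ldots 3$ are moved with $\diag(-1,1,1,1)$. Their spatial values are $i,j,k,l,m = 1\ldots 3$, and $p = 1,2$. We set $\epsilon^{0123}=\epsilon_{123}=1$. Wedge products are not written, and $\simeq$ denotes equality up to an exact form.

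For bivectors $X$, $\tilde X$ we define
\begin{align}
\langle X,\tilde X\rangle = \tfrac12 X^{AB}\tilde X_{AB}, \qquad (*X)^{AB} = \tfrac12\epsilon^{ABCD}X_{CD}.
\end{align}
The rotation and boost parts of $X$ are $J^i=\frac12\epsilon_{ijk}X^{jk}$ and $K^i=X^{0i}$. They combine into $Z^i(X)=J^i+\ii K^i$, which for real bivectors satisfies
\begin{align}
Z(*X)=\ii Z(X), \quad \langle X,\tilde X\rangle=\re (Z\cdot\tilde Z), \quad Z([X,\tilde X])=-Z\times\tilde Z. \label{Z}
\end{align}
We therefore let a complex number $a$ act on real bivectors as $\re a+(\im a)*$. A complex bivector is self-dual if $J=\ii K$, and antiself-dual if $Z=0$. The group $\ISL(2,\C)=\SL(2,\C)\ltimes\C^4$ is generated by the self-dual bivectors and the complex translations.

The frame $e^A$ and the Lorentz connection $\omega$ have torsion $T^A=\D e^A$ and curvature $R$. We write $\Sigma^{AB}=e^Ae^B$ and $\vol=e^0e^1e^2e^3$. Under $\delta e^A=\eta^A$ these vary by
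\begin{align}
\Sigma(\eta)^{AB}=\eta^Ae^B-\eta^Be^A, \qquad \delta\,\vol=\eta^A\upsilon_A ,
\end{align}
which defines the three-forms $\upsilon_A$. We will need $Z^i(\Sigma)Z^j(\Sigma)=2\ii\,\delta^{ij}\vol$ and the Nieh-Yan identity \cite{NY}
\begin{align}
\dd(e_AT^A)=T_AT^A-2\langle\Sigma,R\rangle. \label{NY}
\end{align}

Spacetime is $\cS\times\R$, the frame is invertible and the slices are spacelike. All considerations are local. Contraction with $\partial_t$ followed by pull-back to $\cS$ is denoted $\iota_t$. We put $\omega_t=\iota_t\omega$ and $e_t=\iota_te=N\hat n+\iota_{\vec N}e$, with lapse $N\neq0$, shift $\vec N$ and unit normal $\hat n$.

In the time gauge, $e^0=0$ on $\cS$, the two-forms $E^m=\frac12\epsilon_{mjk}e^je^k$ are a basis. A triple of one-forms $P^i=P_{ij}e^j$ is identified with the matrix $P$. A triple of two-forms is identified with its matrix in the basis $E^m$. For a one-form $\tau=\tau_le^l$ this gives
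\begin{align}
\epsilon_{ijk}P^je^k\leftrightarrow(\tr P)\one-P^{\mathsf T}, \qquad e^3P^i\leftrightarrow PI, \qquad \tau e^i\leftrightarrow[\tau], \label{matrices}
\end{align}
where $I_{lm}=\epsilon_{3lm}$ and $[\tau]_{im}=\tau_l\epsilon_{lim}$. The upper left $2\times2$ block of $P$ is decomposed as $P_{\mathrm t}\one+P_{\mathrm a}I+\hat P$, with $\hat P$ symmetric and traceless. On this block $I^2=-\one$, and $\hat PI$ is again symmetric and traceless.

\section{Hamiltonian analysis}

\subsection{The action}

The fields are a connection $A$ with curvature $F$ and an unconstrained multiplet $\phi^{\mathcal A}$. The Lagrangian is any gauge invariant four-form that is an exterior polynomial in $\phi$, $\D\phi$ and $F$. We work where $\phi$ can be put in the physical gauge $\phi=(0,0,0,0,\rho)$, with $\rho\neq0$ and with the Lorentz group, or $\SL(2,\C)$, as stabiliser. This gauge condition is algebraic, so it may be imposed in the action. With $\omega^{AB}=A^{AB}$ and $e^A=A^A{}_4$,
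\begin{align}
\D\phi=(\rho e^A,\dd\rho), \qquad F^{AB}=R^{AB}-\sigma\Sigma^{AB}, \qquad F^A{}_4=T^A,
\end{align}
where $\sigma=1$ for $\SO(4,1)$, $\sigma=-1$ for $\SO(3,2)$ and $\sigma=0$ otherwise.

The complexified stabiliser contains an element that acts as $-1$ on vectors. The only possible monomials are therefore $e^4$, $e^2R$, $R^2$, $T^2$ and $\dd\rho\,eT$. Their Lorentz invariant contractions are unique, except that $e^2R$ and $R^2$ may contain a factor $*$. For $\SL(2,\C)$ there is one further type of invariant, $f(\rho)\,\dd\rho\,X_{AB}e^AT^B$ with $X$ constant and antiself-dual. It is exact, since $2X_{AB}e^AT^B=-\dd(X_{AB}e^Ae^B)$. Finally, \eqref{NY} gives $fT_AT^A\simeq2f\langle\Sigma,R\rangle-\dd f\,e_AT^A$. Hence, as in \cite{MRWZ} for $\SO(4,1)$,
\begin{align}
L\simeq\langle\Sigma,aR\rangle+\tfrac12\langle R,bR\rangle-\tfrac12c\,\dd\rho\,e_AT^A+V\vol. \label{action}
\end{align}
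In the real theories $a$ and $b$ are complex functions of $\rho$, while $c$ and $V$ are real. The imaginary and real parts of $a$ are the Einstein-Cartan and Holst couplings. Those of $b$ are the Euler and Pontryagin couplings, and $c$ is the derivative of the Nieh-Yan coupling. In the self-dual theories $\omega$ is self-dual, and all fields and couplings are complex.

We allow any analytic couplings for which the Einstein-Cartan term is present. This means $\im a\neq0$ in the real theories and $a\neq0$ in the self-dual ones. With a prime for $\dd/\dd\rho$, define
\begin{align}
\alpha=\im\frac{a'-c}{a}, \qquad \beta=\mu+\ii\nu=\frac{b'}{a^2}.
\end{align}
The classes are listed in table \ref{table}. An equality in the table holds identically in $\rho$. Functions that do not vanish identically have isolated zeros, and we keep $\rho$ away from them.

\begin{table}[ht]
\centering
\begin{tabular}{lllc}
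\hline
Theory & Class & Couplings & Degrees of freedom\\
\hline
real & I & $b'=0$, $\alpha=0$ & 2\\
 & II & $b'=0$, $\alpha\neq0$ & 3\\
 & III & $b'\neq0$, $\mu=0$, $c=0$ & 3\\
 & IV & $b'\neq0$, $\mu=0$, $c\neq0$ & 4\\
 & V & $\mu\neq0$ & 5\\
\hline
self-dual & VI & $c=0$ & 2 (complex)\\
 & VII & $c\neq0$ & 4 (complex)\\
\hline
\end{tabular}
\caption{The number of local degrees of freedom on regular data. In class I, and in class VI with $b'=0$, solutions with invertible frame exist only if $V/(\im a)^2$, respectively $V/a^2$, has a critical point. In all other cases regular data exist for every choice of couplings.}
\label{table}
\end{table}

The variation of \eqref{action} is $\delta L\simeq\langle\delta\omega,\cE\rangle+\delta e^A\cE_A+\delta\rho\,\cE_\rho$, where
\begin{align}
\cE&=a\D\Sigma+\dd\rho\,Y, \qquad Y=(a'-c)\Sigma+b'R, \label{E1}\\
\cE_A&=(aR)_{AB}e^B+c\,\dd\rho\,T_A+V\upsilon_A, \label{E2}\\
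\cE_\rho&=\langle\Sigma,(a'-c)R\rangle+\tfrac12\langle R,b'R\rangle+\tfrac12cT_AT^A+V'\vol. \label{E3}
\end{align}
In the self-dual theories only the self-dual part of $\cE$ occurs.

Class I can be dealt with at once. Rescaling $e$ by a function $f(\rho)$ multiplies $a$ and $c$ by $f^2$ and $V$ by $f^4$, and does not change $\alpha$ or the class. Choose $f$ so that $\im a$ is constant. Then $\alpha=0$ means $a'=c$, so $Y=0$. The field equations become $T=0$, Einstein's equations and $V'(\rho)=0$. Thus $\rho$ sits at a critical point of $V$, or is pure gauge if $V$ is constant. The solutions are those of general relativity with a cosmological constant.

\subsection{The constraints} \label{constraints}

Let $q=(\omega,e,\rho)$ denote the fields pulled back to $\cS$. They have $n=31$ components in the real theories and $n=22$ in the self-dual ones. The action is linear in $\dot q$, $\omega_t$ and $e_t$,
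\begin{align}
S=\int\dd t\,\big(\Theta(\dot q)-\mathcal H\big), \qquad \mathcal H=-\int_\cS\big(\langle\omega_t,G\rangle+e_t^AC_A\big).
\end{align}
Here $G$ and $C_A$ are the pull-backs of $\cE$ and $\cE_A$. They form $g=10$ constraints in the real theories and $g=7$ in the self-dual ones. Equating the momenta to $\Theta$ gives $n$ primary constraints $\Pi$.

The brackets of the $\Pi$ are given, up to sign, by the antisymmetric form $\Omega$ that multiplies the velocities in the field equations. Put $u=(\iota_tR,\iota_tT,\dot\rho)$, which equals $\dot q$ plus terms linear in $\omega_t$ and $e_t$. For a variation $v=(w,\eta,r)$ of $q$, equations \eqref{E1}--\eqref{E3} give
\begin{align}
\delta L\simeq\dd t\,\big(\Omega(v,u)-s(v)\big), \label{evolution}
\end{align}
where $s$ is linear and algebraic in $e_t$. With $\xi$ the pull-back of $\dd\rho$,
\begin{align}
\Omega(\tilde v,v)&=M(\tilde v,v)+\tilde r\,W(v)-r\,W(\tilde v),\\
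M(\tilde v,v)&=-\langle\tilde w,a\Sigma(\eta)-b'\xi w\rangle-\tilde\eta^A\big((aw)_{AB}e^B-c\,\xi\eta_A\big), \label{M}\\
W(v)&=\langle Y,w\rangle+cT_A\eta^A. \label{W}
\end{align}
We regard $M$ as a form on the variations with $r=0$. It depends only on $e$, $\rho$ and $\xi$.

Data satisfying the constraints will be called regular if the following three open conditions hold.
\begin{itemize}
\item[(R1)] The rank of $M$ is unchanged by small changes of the data and by small tilts of the slice.
\item[(R2)] $W$ does not vanish identically on $\ker M$.
\item[(R3)] The form $H$, defined in \eqref{H} below, is non-degenerate on $\ker\Omega$.
\end{itemize}
Suppose $v\in\ker\Omega$. Pairing it with an element of $\ker M$ on which $W\neq0$ gives $r=0$. So (R2) implies
\begin{align}
\ker\Omega=\ker M\cap\ker W, \qquad n_0:=\dim\ker\Omega=\dim\ker M-1. \label{kernel}
\end{align}

The evolution equations are $\Omega(\,\cdot\,,u)=s$. When $G=C_A=0$, the part of $s$ due to the shift is matched by $u=\iota_{\vec N}(R,T,\dd\rho)$. For $\kappa\in\ker\Omega$ we therefore have
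\begin{align}
s(\kappa)=N\chi(\kappa)+\text{terms linear in }G,\ C_A, \label{chi}
\end{align}
with $\chi$ independent of the multipliers. The equations can be solved for $u$ precisely when the $n_0$ secondary constraints $\chi=0$ hold. Moreover $\int_\cS s(\kappa)$ is the variation of $\mathcal H$ along $\kappa$. It vanishes on the constraint surface for all multipliers, so $G$ and $C_A$ are weakly invariant along $\ker\Omega$.

Next we need the variation of $\chi$ along $\ker\Omega$. Extend the data to spacetime fields that satisfy all the field equations on $\cS$, and let $\mathcal L$ be the linearisation of \eqref{E1}--\eqref{E3} about them. For fields $\kappa,\tilde\kappa$ with values in $\ker M$, define
\begin{align}
H(\tilde\kappa,\kappa)\,\vol=\tilde\kappa\cdot\mathcal L\kappa. \label{H}
\end{align}
For $\kappa,\tilde\kappa\in\ker\Omega$, varying \eqref{evolution} and using \eqref{chi} gives
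\begin{align}
\delta_\kappa\chi(\tilde\kappa)=-H(\tilde\kappa,\kappa)\,e^1e^2e^3 .
\end{align}

Although $\mathcal L$ is a first order differential operator, $H$ is algebraic. To see this, let $M_\gamma$ be the principal symbol of $\mathcal L$ at a covector $\gamma$, restricted to variations with $r=0$. It is linear in $\gamma$, and it equals $\gamma$ times the form \eqref{M} for the hyperplane $\gamma=0$. By (R1), $M_{\dd t+\varepsilon\gamma}$ has constant rank for small $\varepsilon$. Hence $\kappa$ extends to a smooth family $\kappa(\varepsilon)$ in its kernel. Differentiating $M_{\dd t+\varepsilon\gamma}(\tilde\kappa,\kappa(\varepsilon))=0$ at $\varepsilon=0$ gives $M_\gamma(\tilde\kappa,\kappa)=0$. So $H(\tilde\kappa,f\kappa)=fH(\tilde\kappa,\kappa)$ for every function $f$.

Now split $\Pi$ into $\Pi_0$, along $\ker\Omega$, and a complement $\Pi_1$. Up to signs and density factors, the brackets of $(\Pi_1,\Pi_0,\chi)$ on the constraint surface form the matrix
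\begin{align}
\begin{pmatrix}\Omega_1&0&U\\0&0&H^{\mathsf T}\\-U^\dagger&-H&0\end{pmatrix}.
\end{align}
Here $\Omega_1$ is algebraic and invertible, and $U$ is a differential operator. By (R3) the matrix is inverted by substitution, using the second, first and third rows in turn. These $n+n_0$ constraints are thus second class. Their preservation determines $\dot q$ uniquely, and linearly in $\omega_t$ and $e_t$.

The Noether identities for Lorentz transformations and diffeomorphisms express $\D\cE$ and $\D\cE_A$ algebraically and linearly in terms of $\cE$, $\cE_A$ and $\cE_\rho$. Once the evolution equations hold on $\cS$, they make $\dot G$ and $\dot C_A$ linear combinations of $G$ and $C_A$. This is true for arbitrary multipliers. So the algorithm stops, and $G$ and $C_A$ are first class in the Dirac bracket. They generate the Lorentz transformations and diffeomorphisms, which are independent when the frame is invertible. The number of degrees of freedom is
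\begin{align}
\mathcal N=\tfrac12\big(2n-(n+n_0)-2g\big)=\tfrac12(n-n_0)-g. \label{count}
\end{align}

\subsection{The real theories}

It remains to find $\ker M$. At a point of $\cS$, choose the time gauge with $\xi=\zeta e^3$. Let $J^i$ and $K^i$ be the rotation and boost parts of $aw$, let $\eta^0=\tau$, and let $\eta$ now denote the matrix of the $\eta^i$. By \eqref{M}, the kernel is defined by $\Sigma(\eta)=\beta\xi\,(aw)$ and $(aw)_{AB}e^B=c\,\xi\eta_A$. Using \eqref{matrices}, these equations become
\begin{align}
[\tau]&=\zeta(\mu K+\nu J)I, \label{ka}\\
(\tr\eta)\one-\eta^{\mathsf T}&=\zeta(\mu J-\nu K)I, \label{kb}\\
\epsilon_{lim}K_{il}&=c\zeta(\tau I)_m, \label{kc}\\
(\tr J)\one-J^{\mathsf T}&=-c\zeta\,\eta I. \label{kd}
\end{align}
If $\zeta=0$, they say that $\tau=\eta=J=0$ and that $K$ is symmetric.

Let $\zeta\neq0$. The third column of $I$ vanishes, so the third columns of \eqref{ka}, \eqref{kb} and \eqref{kd} give
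\begin{align}
\tau_p=0, \qquad \eta_{3p}=J_{3p}=0, \qquad \eta_{\mathrm t}=J_{\mathrm t}=0.
\end{align}
Then \eqref{kc} says that $K$ is symmetric. The third rows of \eqref{kd}, \eqref{kb} and \eqref{ka} give
\begin{align}
J_{p3}=0, \qquad \eta_{p3}=\zeta\nu(KI)_{3p}, \qquad \mu K_{3p}=0. \label{rows}
\end{align}
In the $2\times2$ blocks, the terms proportional to $\one$ and $I$ give
\begin{align}
J_{\mathrm a}=\eta_{33}=0, \quad \tau_3=\zeta\mu K_{\mathrm t}, \quad \eta_{\mathrm a}=-\zeta\nu K_{\mathrm t}, \quad J_{33}=c\zeta\eta_{\mathrm a}. \label{blocks}
\end{align}
The symmetric traceless terms give $\hat\eta=-\zeta(\mu\hat J-\nu\hat K)I$, together with
\begin{align}
\mu\hat K+\nu\hat J=0, \qquad c\zeta^2\nu\hat K+(1-c\zeta^2\mu)\hat J=0. \label{tensor}
\end{align}
The determinant of this system is
\begin{align}
\Delta=\mu-c\zeta^2|\beta|^2.
\end{align}

In classes II and III, \eqref{tensor} sets $\hat J=0$ and leaves $\hat K$ free, and (R1) holds for all data. In class IV, $\Delta=-c\zeta^2\nu^2\neq0$, so $\hat J=\hat K=0$, while $K_{3p}$ remains free. Here (R1) holds whenever $\zeta\neq0$. In class V, (R1) holds whenever $\zeta\Delta\neq0$, and then both $\hat K$ and $K_{3p}$ vanish.

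In each case the elements $\kappa_\lambda$ of $\ker M$ are labelled by $\lambda=K$, which ranges over a space $\cK$ of symmetric matrices. Equations \eqref{kernel} and \eqref{count} then give
\begin{align}
\begin{array}{llccc}
\text{Class}&\text{Conditions defining }\cK&\dim\cK&n_0&\mathcal N\\
\hline
\text{II, III}&\text{none}&6&5&3\\
\text{IV}&\hat\lambda=0&4&3&4\\
\text{V}&\hat\lambda=0,\ \lambda_{3p}=0&2&1&5
\end{array}
\end{align}
The remaining components $\tau$, $\eta$ and $J$ of $\kappa_\lambda$ are polynomials in $\zeta$ that vanish at $\zeta=0$.

\subsection{Existence of regular data}

These counts apply only if (R2) and (R3) can be met on the constraint surface. We show this by constructing an exact solution and slicing it suitably.

First consider a variation $\kappa_\lambda=(w,0,0)$ with $Z^i(aw)=\ii\lambda_{ij}e^j$. Write $Z^i(R)=\Psi_{ij}E^j$ on $\cS$. From \eqref{Z} and \eqref{W},
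\begin{align}
W(\kappa_\lambda)=-\Big(\alpha\tr\lambda+\im\Big(\frac{b'}{a}\Psi_{ij}\Big)\lambda_{ij}\Big)e^1e^2e^3. \label{W0}
\end{align}
The change in \eqref{E1} is $[w,a\Sigma]+b'\dd\rho\,\D w$. At any point where $b'\dd\rho=0$, \eqref{Z} therefore gives
\begin{align}
H(\kappa_{\tilde\lambda},\kappa_\lambda)=\frac{\im a}{|a|^2}\,Q(\tilde\lambda,\lambda), \qquad Q(\tilde\lambda,\lambda)=\tr\tilde\lambda\,\tr\lambda-\tr(\tilde\lambda\lambda). \label{H0}
\end{align}
The form $Q$ is positive on $\one$ and negative definite on traceless matrices, and these two subspaces are $Q$-orthogonal.

In class II every element of $\ker M$ is of this type, and \eqref{W0} and \eqref{H0} hold for all data. Then $\ker\Omega$ consists of the traceless $\lambda$, so all data that satisfy the constraints are regular.

Now take homogeneous data on the Heisenberg group, of the kind used in Taub's solution \cite{Taub}. Let $\rho$ be constant on $\cS$, and put $\Lambda=V/\im a$. For $z=z_1+\ii z_2$ with $z_2>0$, set
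\begin{align}
e^A&=(0,\ \dd x^1,\ \dd x^2,\ \dd x^3+2z_1x^1\dd x^2),\\
Z(\omega)&=(ze^1,\ ze^2,\ ye^3), \qquad y=\frac{\ii(z^2+\Lambda)}{2z_2}.
\end{align}
Since $\re y=-z_1$, the torsion vanishes on $\cS$, and so $G=0$. The curvature $Z^i(R)=\dd Z^i-\frac12\epsilon_{ijk}Z^jZ^k$ has
\begin{align}
\Psi=\diag(\psi,\psi,\Lambda-2\psi), \qquad \psi=-zy.
\end{align}
This matrix is symmetric and $\im(a\tr\Psi)=V$, which are the constraints $C_i=0$ and $C_0=0$. In particular, these are vacuum initial data for general relativity with a cosmological constant.

The secondary constraints also hold, provided $W\neq0$ on $\ker M$. Indeed, when $\dd\rho=0$ the equations $\cE=\cE_A=0$ are those of the Holst action \cite{Holst}. They are solved on $\cS$ by the Einstein velocities, with $\dot\rho=0$. Adding a suitable element of $\ker M$ to the velocities then solves $\cE_\rho=0$ as well. This completes class II.

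Let $b'\neq0$, and write $z=|z|e^{\ii\vartheta}$ with $0<\vartheta<\pi$. For large $|z|$,
\begin{align}
\psi=-\frac{\ii e^{3\ii\vartheta}}{2\sin\vartheta}|z|^2+O(1).
\end{align}
Fix $\vartheta$ so that the leading terms of $\im(b'\psi/a)$ and $\im(b'\psi^2)$ are both non-zero. This excludes only finitely many values. Then $|z|^{-2}W$ tends to a non-zero multiple of $\lambda_{11}+\lambda_{22}-2\lambda_{33}$. Each of the three spaces $\cK$ contains $\one$ and $\diag(1,1,-2)$. The limiting functional is therefore non-zero on $\cK$. Its kernel in $\cK$ is the sum of $\R\one$ and a space of traceless matrices, so $Q$ is non-degenerate there. Hence for large $|z|$, and for all three spaces,
\begin{align}
W|_\cK\neq0, \qquad Q\ \text{is non-degenerate on}\ \cK\cap\ker W. \label{nondegenerate}
\end{align}
Thus these data are regular in class III.

In classes IV and V they fail (R1), because $\xi=0$. We first evolve them within the homogeneous fields, with $N=1$ and $\vec N=\omega_t=0$. For such fields $\xi$ always vanishes, so $\ker M$ is labelled by all symmetric $\lambda$, and $\Omega$ has constant rank near the data. By \eqref{H0} and \eqref{nondegenerate}, the derivative of $\chi$ along $\ker\Omega$ is invertible. There is thus a unique analytic vector field on the finite-dimensional manifold $\chi=0$ that solves the evolution equations. The Noether identities preserve $G=C_A=0$, so its integral curve is an analytic solution of all the field equations near $t=0$.

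On this solution $\rho$ is not constant. If it were, \eqref{E1} and \eqref{E2} would give $T=0$ and Einstein's equations. These imply $Z^i(R)=\Psi_{ij}Z^j(\Sigma)$ as spacetime forms. At $t=0$ we would then have
\begin{align}
\cE_\rho=\big(-6\im(b'\psi^2)+O(|z|^2)\big)\vol,
\end{align}
which is non-zero for large $|z|$. By analyticity, $\dot\rho\neq0$ for all small $t\neq0$.

Finally, slice the solution by the surfaces $t-\theta x^3=\text{constant}$, near the line $x^i=0$. The data on these slices satisfy all the constraints, and $\xi=\theta\dot\rho\,\dd x^3$. Choose the time gauge with $e^3$ proportional to $\dd x^3$. This frame and $\zeta$ depend smoothly on $\theta$, and $\zeta$ vanishes identically at $\theta=0$. For $\lambda\in\cK$, the fields $\kappa_\lambda$ found above are polynomial in $\zeta$, so they are also smooth through $\theta=0$. Consequently $W(\kappa_\lambda)$ and $H(\kappa_{\tilde\lambda},\kappa_\lambda)$ are continuous in $(\theta,t)$. At $(0,0)$ they are given by \eqref{W0} and \eqref{H0}. For small non-zero $\theta$ and $t$ we have $\zeta\Delta\neq0$, which gives (R1), and \eqref{nondegenerate} gives (R2) and (R3). This proves the real part of table \ref{table}.

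\subsection{The self-dual theories}

If $c=0$, the action depends on the frame only through $\vol$ and the self-dual part of $\Sigma$. It is then invariant under local antiself-dual rotations of $e$, with $\omega$ held fixed. We use these to reach the time gauge, and rescale $e$ so that $a=1$. With $A^i=Z^i(\omega)$ and $F^i=Z^i(R)=\Psi_{ij}E^j$, the action becomes
\begin{align}
S=\frac12\int\dd t\int_\cS\Big(P^i\dot A^i+A_t^i\,\D P^i-P^i\iota_{\vec N}F^i+\tilde Nh\Big),
\end{align}
where $\tilde N$ is a rescaled lapse, and
\begin{align}
P^i=E^i+bF^i, \qquad h=(\tr\Psi+\mathcal V)\det E, \qquad \mathcal V=-2\ii V.
\end{align}
The nine pairs $(A,P)$ are canonical. The field $\rho$ occurs only in $h$, and without derivatives. If $b'=0$, its equation is $\mathcal V'=0$, and we recover self-dual gravity. For $V=0$ this is the result of \cite{Kerr}.

If $b'\neq0$, use $b$ as the variable in place of $\rho$. Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions of the eigenvalues of $\Psi$. At fixed $A$ and $P$, a shift of $b$ by $\delta$ multiplies $\det E$ by $\det(\one-\delta\Psi)$, so $h=(\mathcal V-\partial_b)\det E$. Thus
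\begin{align}
h&=(\sigma_1+\mathcal V)\det E,\\
\partial_bh&=(-2\sigma_2-\mathcal V\sigma_1+\partial_b\mathcal V)\det E,\\
\partial_b^2h&=(6\sigma_3+2\mathcal V\sigma_2-2\sigma_1\partial_b\mathcal V+\partial_b^2\mathcal V)\det E.
\end{align}
The equations $h=\partial_bh=0$ fix $\sigma_1$ and $\sigma_2$. In this class regularity means $\partial_b^2h\neq0$, which excludes a single value of $\sigma_3$. Regular data exist, because constant diagonal $A$ and $E$ satisfy the Gauss and diffeomorphism constraints and realise any three non-zero eigenvalues. On regular data $\rho$ is eliminated algebraically. The seven remaining constraints are first class by the Noether identities, so $\mathcal N=9-7=2$. The resulting Hamiltonian constraints are deformations of Ashtekar's, of the kind studied in \cite{Bengtsson,Krasnov,ASZ}.

Now let $c\neq0$. The term $c\,\dd\rho\,e_AT^A$ contains only the self-dual connection, so it breaks the local antiself-dual symmetry. Constant antiself-dual rotations remain a symmetry. We may therefore still use the time gauge at one point, with $\xi=\zeta e^3$ and $\zeta\neq0$. Since $aw$ is self-dual, $K=-\ii J$. The kernel of $M$ is given by \eqref{kd} together with
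\begin{align}
(\tr\eta)\one-\eta^{\mathsf T}+\ii[\tau]&=2\beta\zeta JI, \label{sa}\\
-\ii\,\epsilon_{lim}J_{il}&=c\zeta(\tau I)_m. \label{sb}
\end{align}
The third columns of \eqref{kd} and \eqref{sa} give $J_{3p}=J_{\mathrm t}=\eta_{\mathrm t}=0$ and $\eta_{3p}=\ii(\tau I)_p$. The third row of \eqref{kd} then gives $J_{p3}=-\ii c\zeta\tau_p$. However, \eqref{sb} gives $J_{\mathrm a}=0$ and $J_{p3}=\ii c\zeta\tau_p$. Hence $\tau_p=J_{p3}=\eta_{3p}=0$, and the third row of \eqref{sa} gives $\eta_{p3}=0$. The $2\times2$ blocks give
\begin{align}
\eta_{33}=0, \quad \eta_{\mathrm a}=-\ii\tau_3, \quad J_{33}=c\zeta\eta_{\mathrm a}, \quad \hat\eta=-2\beta\zeta\hat JI, \quad \hat J=c\zeta\hat\eta I.
\end{align}
The last two equations imply $(1-2c\beta\zeta^2)\hat J=0$. Provided $2c\beta\zeta^2\neq1$, condition (R1) holds and $\ker M$ is spanned by one vector $\kappa$, with
\begin{align}
\eta^A=(e^3,\,-\ii e^2,\,\ii e^1,\,0), \qquad J^i=(0,\,0,\,-\ii c\zeta e^3). \label{null vector}
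\end{align}
If $W(\kappa)\neq0$, then $n_0=0$. There are no secondary constraints, (R3) is empty, and \eqref{count} gives $\mathcal N=11-7=4$.

To find such data, note that $\eta^A=X^{AB}e_B$ for the antiself-dual bivector with independent non-zero components $X^{03}=1$ and $X^{12}=-\ii$. So $W(\kappa)=c\langle X,\D\Sigma\rangle+O(\zeta)$. At a point of $\cS$, consider the affine map
\begin{align}
(T,R)\mapsto\big(G,\ C_A,\ W(\kappa)\big). \label{affine}
\end{align}
It is onto at $\zeta=0$. Indeed, $T$ can give $\D\Sigma$ any value, and $G$ involves only the self-dual part of this value. Also, $R$ can give any value to the trace and the antisymmetric part of $\Psi$, which determine $C_A$. The map \eqref{affine} is therefore onto for small $\zeta\neq0$. Choose a first jet of $(\omega,e)$ with $G=C_A=0$ and $W(\kappa)\neq0$.

With $\rho$ prescribed, the principal symbol of the constraints at a spatial covector $\gamma\neq0$ is $\gamma$ times the two expressions that define $\ker M$. If it were not onto, $\ker M$ would contain a non-zero vector all of whose one-forms are proportional to $\gamma$. This contradicts \eqref{null vector}. The seven constraints can therefore be solved for the derivatives of seven unknowns in one direction. The Cauchy-Kovalevskaya theorem extends the chosen jet to a local solution, which is regular. This completes table \ref{table}.

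\subsection{Examples}

Every class occurs for a short polynomial action. For the de Sitter groups, consider
\begin{align}
L_1&=\epsilon_{\mathcal{ABCDE}}\,\D\phi^{\mathcal A}\D\phi^{\mathcal B}F^{\mathcal{CD}}\phi^{\mathcal E}&&\propto\rho^3\langle\Sigma,*(R-\sigma\Sigma)\rangle,\\
L_2&=\epsilon_{\mathcal{ABCDE}}\,F^{\mathcal{AB}}F^{\mathcal{CD}}\phi^{\mathcal E}&&\propto\rho\,\langle R-\sigma\Sigma,*(R-\sigma\Sigma)\rangle,\\
L_3&=\phi_{\mathcal A}\D\phi^{\mathcal A}\,\D\phi_{\mathcal B}F^{\mathcal{BC}}\phi_{\mathcal C}&&\propto\rho^3\dd\rho\,e_AT^A,\\
L_4&=F^{\mathcal{AB}}\phi_{\mathcal B}F_{\mathcal{AC}}\phi^{\mathcal C}&&\propto\rho^2T_AT^A.
\end{align}
Then $L_1$, $L_1+L_3$, $L_2$, $L_2+L_3$ and $L_2+L_4$ belong to classes I, II, III, IV and V respectively. A Higgs potential changes only $V$, and so never changes the class.

The Pagels-Wilczek action $L_1$ thus has two degrees of freedom for any potential that admits solutions, wherever the frame is invertible and Lorentzian. This differs from the three reported in \cite{ACMM}. The radial field is auxiliary, as can also be seen from the second order action in \cite{WZ}. The action $L_2$ of MacDowell-Mansouri and Chamseddine has three. The rank assumed in \cite{Mignemi} forces $\D_t\phi$ to be a combination of the spatial derivatives of $\phi$, so the count of six can apply only to degenerate frames. The models of \cite{ASZ} have $c=0$ and constant $a$, and the relation between their parameters is $\mu=0$.

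For $\ISL(2,\C)$, the action of \cite{Kerr} with $\phi^4$ unconstrained has $a\propto\rho^3$ and $b=c=V=0$. It lies in class VI. Adding the gauge invariant term
\begin{align}
\dd\phi^4\,\big(\phi^4\D\phi_A-\phi_A\dd\phi^4\big)\,F^A{}_{\mathcal B}\phi^{\mathcal B}=\rho^3\dd\rho\,e_AT^A
\end{align}
moves it to class VII.

\section{Conclusion}

Polynomial gauge gravity with an unconstrained Higgs field falls into seven canonical classes, which are distinguished by $b'$, $c$, $\alpha$ and $\mu$. Among the real theories, the canonical structure of general relativity survives only in class I, where the Higgs norm is frozen or pure gauge. In the self-dual theories the Nieh-Yan coupling alone decides whether there are two degrees of freedom or four.

The counts are local, and they concern regular data with an invertible frame. In classes IV and V the slices of constant $\rho$ are not regular, so the canonical structure cannot be read off from the usual cosmological slicing. Well-posedness of the evolution and reality conditions for the self-dual theories have not been addressed.

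\end{document}
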